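\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Qed}{\hfill$\Box$\par\medskip}
\newcommand{\Kod}{\operatorname{Kod}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\oB}{\overline B}
\newcommand{\step}[1]{\par\medskip\noindent{\bf $\cdot$ #1}\par\noindent}
\newcommand{\pf}[1]{\par\noindent{\bf Proof#1:} }

\begin{document}

\title{A short proof of Rito's theorems on involutions\\ of surfaces with $p_g=q=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $i$ be an involution of a minimal surface of general type $S$ with $p_g=q=1$.
Rito listed the numerical possibilities for $S/i$ when this quotient is not ruled
and the bicanonical map does not factor through it, and he showed that many of them occur.
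We give a simpler proof of both parts.
The list follows from a few linear inequalities, the main one being the logarithmic
Miyaoka--Yau inequality for the fixed curve.
The examples come from four explicit double covers of bielliptic surfaces and three
quotients of products of curves, and all are checked by hand.
Deleting a factor from one equation gives a quotient of general type with $p_g=q=0$,
the case which Rito left open.

\noindent 2020 Mathematics Subject Classification: 14J29.
\end{abstract}

\tableofcontents

\section{Introduction}

Involutions are a standard tool for the study of surfaces of general type with $\chi=1$
(see for instance \cite{CM}, \cite{CCM}).
For $p_g=q=1$, Rito \cite[Theorems 7, 8 and 9]{Ri1} treated the involutions $i$ for which
$S/i$ is not ruled and the bicanonical map $\phi_2$ is not composed with $i$.
Each of his three theorems consists of a list of possibilities and a list of cases that occur.
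He obtains the possibilities by a case analysis, which involves counting the rational components
of the fixed curve and locating elliptic curves on $S$.
His examples are nine bidouble covers. Three of them depend on plane curves found with Magma,
and the invariants of the quotients are calculated in his thesis.
In \cite[Section 5]{Ri2} he notes that he knows no construction without computer algebra
of the curve used for $K^2=7$.

Here we prove the three theorems in full, existence included
(Theorems \ref{th0}, \ref{th1} and \ref{th2}). There are two simplifications.

First, we apply the logarithmic Miyaoka--Yau inequality to the whole fixed curve.
This gives one linear inequality, valid for every non-ruled quotient,
which replaces all the arguments about rational and elliptic curves on $S$ just mentioned.

Second, we describe a bielliptic surface by square roots and write branch curves directly on it.
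The required singular point then comes from the binomial series up to order three.
There is no need to look for other singular points: the inequality $\chi\geq1$ for surfaces of
general type forces them to be negligible.

Several ingredients are not new. The formulas of Proposition \ref{formulas} are equivalent
to formulas of \cite{Ri1}, which build on \cite{CM} and \cite{CCM}.
The use of Miyaoka's bound on nodes, of Betti numbers and of Zariski's Lemma also follows
\cite{Ri1}; we include the proofs.
Rito's three computer examples are double covers of bielliptic surfaces with two further involutions,
and they are the model for Section \ref{ex678}.
The surfaces of Section \ref{exprod} belong to Polizzi's classifications \cite{Po1}, \cite{Po2}.
We do not claim that any of our surfaces lies in a new family.

Section \ref{inv} establishes the formulas and inequalities, and Section \ref{class} reads off the lists.
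Section \ref{examples} gives the examples. There we also recover the existence of a surface with
$K^2=7$ and birational bicanonical map, and we realize case c) of Theorem \ref{th2},
which is left open in \cite{Ri1}. The power series are in the Appendix.

\bigskip
\noindent{\bf Notation and conventions}

Varieties are complex and projective. Linear and numerical equivalence are written
$\equiv$ and $\sim$, and $e$ is the topological Euler number.
A curve singularity is {\em negligible} if the double cover branched on it has a rational double point.
An {\em ordinary $(3,3)$-point} consists of three smooth branches, any two of which have
intersection number $2$.
A map is {\em composed with} $i$ if it factors through $S/i$.
For the classification of surfaces and for double covers and their resolution we refer to \cite{BPV}.

\section{Results on involutions}\label{inv}

\subsection{General facts}

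In this section $S$ is a smooth minimal surface of general type with $p_g=q=1$,
and $i$ is an involution such that $S/i$ is not ruled.
Let $R$ be the fixed curve of $i$, which is smooth and may be empty, and let $t$ be the number of
isolated fixed points. Blowing up these points gives $h:V\to S$ and a double cover $\pi:V\to W$,
where $W$ is the minimal resolution of the $t$ nodes of $S/i$. The branch curve of $\pi$ is
$$B=B'+A_1+\cdots+A_t\equiv2L,$$
where $B'$ is the image of $R$ and the $A_a$ are the $(-2)$-curves over the nodes.
The double cover formulas give
\begin{equation}\label{dc}
L(K_W+L)=2-4\chi(\mathcal O_W),\qquad h^*K_S\sim\pi^*M,\quad\text{where }M:=K_W+\tfrac12B'.
\end{equation}
In particular $M$ is nef and big.

Let $\rho:W\to P$ be the map to the minimal model. It is a composition of $n$ blow-ups,
whose exceptional curves have total transforms $E_1,\ldots,E_n$.
Put $\oB=\rho_*B$ and $r_j=BE_j\in2\mathbb Z$, so that
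$$K_W\equiv\rho^*K_P+\sum E_j,\qquad B=\rho^*\oB-\sum r_jE_j.$$
We express everything through the integers
$$\chi=\chi(\mathcal O_P),\quad d=K_P^2,\quad b=\tfrac12K_P\oB,\quad
s=\tfrac12\sum(r_j-2),\quad k=K_SR$$
and the sums
$$m=d+b+s,\qquad u=b+s+n.$$
As $K_P$ and $K_S$ are nef, $d,b,k\geq0$. Let $\nu$ be the number of curves $A_a$ contracted by $\rho$.

\begin{lemma}\label{nodes}
The curves $A_a$ which are not contracted are orthogonal to $\rho^*K_P$ and map to disjoint
$(-2)$-curves of $P$. Moreover $r_j\geq2$ for all $j$, $\nu\leq s$ and $2\nu\leq n$.
\end{lemma}
\pf{} If $A_a$ is not contracted, the terms of $0=K_WA_a=\rho^*K_P\cdot A_a+\sum E_jA_a$
are non-negative, so they all vanish. This gives the first statement.

If $A_a$ is contracted, its class is an integral combination of the $E_j$.
From $A_a^2=-2$ and $K_WA_a=0$ we get $A_a\equiv E_j-E_l$, and $BA_a=-2$ gives $r_l=r_j+2$.
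The $A_a$ are mutually orthogonal, so the $\nu$ pairs $\{j,l\}$ are disjoint.
Hence $2\nu\leq n$, and $E_j\sum A_a\geq-1$ for every $j$.
Now $0\leq2ME_j\leq r_j-1$, so the even number $r_j$ is at least $2$.
Each pair therefore contains an index $l$ with $r_l\geq4$, and $\nu\leq s$. \Qed

We use the logarithmic Miyaoka--Yau inequality, which goes back to Sakai \cite{Sa} and
Miyaoka \cite{Mi}, in the following special case of \cite[Theorem 0.1]{La}.

\begin{theorem}\label{bmy}
Let $X$ be a projective surface whose singularities are $N\geq0$ nodes, and let $D$ be a smooth curve,
possibly empty or disconnected, which avoids them. If a multiple of $K_X+D$ is effective, then
$$(K_X+D)^2\leq3\left(e(X)-e(D)-\tfrac12N\right),$$
and equality implies that $K_X+D$ is nef.
\end{theorem}

\subsection{Numerical restrictions}

\begin{proposition}\label{formulas}
The following hold:
\begin{description}
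\item[a)] $K_S^2=k+2m$ and $t=k+8\chi-4$;
\item[b)] $\oB^2=8-16\chi-4b+\sum r_j(r_j-2)$ and $R^2=\frac12B'^2=k-2u$;
\item[c)] $\phi_2$ is not composed with $i$ if and only if $m\geq\chi$.
\end{description}
\end{proposition}

\begin{proposition}\label{ineq}
The following hold:
\begin{description}
\item[a)] $k+8d+12(b+s)+4n\leq36$, and $2d+3(b+s)+n\leq8$;
\item[b)] $k\leq4+\nu-\frac89d$;
\item[c)] if $p_g(P)=1$, then $d+2(b+s)+n\leq4$;
\item[d)] if $\Kod(P)=1$, then $b>0$; if $\Kod(P)=2$ and $b=0$, then $k=s=0$.
\end{description}
\end{proposition}

\begin{corollary}\label{small}
If $\Kod(P)\leq1$, then $b+s\leq2$. Moreover $k\leq5$ if $(b,s)=(0,1)$, and $k\leq4$ otherwise.
\end{corollary}

\pf{ of Proposition \ref{formulas}}
Expanding in $\rho^*K_P$, $\rho^*\oB$ and the $E_j$, we find $MK_W=(K_W+L)K_W=m$ and $K_WL=u$.

a) By (\ref{dc}), $k=MB'$ and $K_S^2=2M^2=2MK_W+MB'=2m+k$. Since $MA_a=0$ and $LA_a=-1$,
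$$k=MB=2L(K_W+L)-L\textstyle\sum A_a=4-8\chi+t.$$

b) By (\ref{dc}), $B^2=4L^2=8-16\chi-4u$. Substitute this in $\oB^2=B^2+\sum r_j^2$
and in $2R^2=B'^2=B^2+2t$, noting that $4u=4b+2\sum r_j$.

c) The map $\phi_2$ is composed with $i$ exactly when $i$ acts on $H^0(2K_S)$ by a scalar.
The square of a canonical form is invariant, so this happens exactly when the anti-invariant part
$H^0(W,2K_W+L)$ is zero. As $K_W+L\sim M+\frac12\sum A_a$, Kawamata--Viehweg vanishing applies,
and Riemann--Roch gives
$$h^0(2K_W+L)=\chi+\tfrac12(2K_W+L)(K_W+L)=m+1-\chi.$$
\Qed

\pf{ of Proposition \ref{ineq}}

a) Apply Theorem \ref{bmy} to $(S,R)$. Since $e(S)=12-K_S^2$ and $e(R)=-k-R^2$, we get
$4K_S^2\leq36+k+2R^2$. By Proposition \ref{formulas} this reads
$$k+8m+4u\leq36,$$
which is the first inequality. The second one says that $2m+u\leq8$.
If it fails, then $2m+u=9$, $k=0$ and equality holds above, so $K_S+R$ is nef.
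But $u$ is then odd, and $(K_S+R)R=-2u<0$.

b) Contract the $t-\nu$ disjoint $(-2)$-curves of $P$ given by Lemma \ref{nodes}.
Theorem \ref{bmy} with $D=0$ gives $d\leq3\left(12\chi-d-\frac32(t-\nu)\right)$.
Now substitute $t=k+8\chi-4$.

c) We have $K_V^2=K_S^2-t=2m+4-8\chi$ and $K_W^2=d-n$. By Noether's formula,
the inequality $b_2(W)\leq b_2(V)$ becomes
$$12\chi-d+n+4q(P)-2\leq10-2m+8\chi.$$
If $p_g(P)=1$, then $\chi+q(P)=2$ and the claim follows.

d) By Lemma \ref{nodes}, $M\rho^*K_P=d+b$. Suppose that $b=0$, and use the index theorem.
If $d=0$, then $K_P\sim0$, so $\Kod(P)=0$.
If $d>0$, then $M^2\leq d$, whereas $M^2=d+s+\frac12k$. \Qed

\pf{ of Corollary \ref{small}}
Proposition \ref{ineq}, a) gives $b+s\leq2$. If $\nu=0$, part b) gives $k\leq4$.
If $\nu>0$, then $s\geq1$ and $n\geq2$. In this case either $b+s=2$, and part a) gives $k\leq4$,
or $(b,s)=(0,1)$ and $\nu=1$, and part b) gives $k\leq5$. \Qed

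\subsection{The Albanese fibration}\label{alb}

Suppose that $q(P)=0$. Then $i$ acts on the Albanese curve of $S$ with four fixed points.
So the Albanese map induces a fibration $W\to\mathbb P^1$, and $B$ is contained in fibres.

\begin{proposition}\label{zar}
If $q(P)=0$ and $s=0$, then $k\leq2b$.
\end{proposition}
\pf{} Here $\nu=0$, so $B'E_j=2$ and $ME_j=0$ for all $j$.
The curves of $V$ over $E_j$ are thus orthogonal to $h^*K_S$.
Hence they are rational, and they lie in Albanese fibres.
It follows that $B'+2\sum E_j$ is supported on fibres of $W\to\mathbb P^1$. By Zariski's Lemma,
$$0\geq\left(B'+2\textstyle\sum E_j\right)^2=2k-4u+4n=2k-4b.$$
\Qed

\section{Classification results}\label{class}

In the three theorems below, $S$ is a smooth minimal surface of general type with $p_g=q=1$,
and $i$ is an involution with which $\phi_2$ is not composed. Thus $m\geq\chi$.
We have $p_g(P),q(P)\leq1$. If $\chi=0$, then $k\geq4$, because $t\geq0$.

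By Proposition \ref{formulas}, all entries of the tables are determined by
$\chi$, $d$, $b$, $k$ and the multiset $\{r_j\neq2\}$.
This multiset is $\emptyset$ if $s=0$, is $\{4\}$ if $s=1$, and is $\{4,4\}$ or $\{6\}$ if $s=2$.
So in each proof it is enough to find the possible values of $d,b,s,k$.

\subsection{The case $\Kod(S/i)=0$}

\begin{theorem}\label{th0}
If $\Kod(P)=0$, the invariants are those of a row of this table.
$$\begin{array}{cl|c|c|c|c}
&P&\{r_j\neq2\}&\oB^2&K_S^2&t\\\hline
{\rm a)}&\text{Enriques}&\{4\}&0&2,\ldots,7&K_S^2+2\\
&&\{4,4\}&8&4,\ldots,8&K_S^2\\
&&\{6\}&16&4,\ldots,8&K_S^2\\\hline
{\rm b)}&\text{bielliptic}&\emptyset&8&4&0\\
&&\{4\}&16&6,7&K_S^2-6\\
&&\{4,4\}&24&8&0\\
&&\{6\}&32&8&0
\end{array}$$
Case {\rm a)} occurs with $K_S^2=8$, and case {\rm b)} with each of $K_S^2=4,6,7,8$.
\end{theorem}
\pf{} Here $d=b=0$ and $\chi\leq s\leq2$. The surface $P$ is not abelian, as $q(P)\leq1$.
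For a $K3$ surface we would have $s=2$, hence $n>0$, against Proposition \ref{ineq}, c).
In the two remaining cases the table is Corollary \ref{small}, with $s\geq1$ and $k\geq0$
for an Enriques surface, and with $s\geq0$ and $k\geq4$ for a bielliptic surface.

For existence see Sections \ref{ex4} and \ref{ex678}. \Qed

\subsection{The case $\Kod(S/i)=1$}

\begin{theorem}\label{th1}
If $\Kod(P)=1$, the invariants are those of a row of this table.
In the rows marked $*$ one has $W=P$.
$$\begin{array}{cc|c|c|c|c|c}
&(\chi,q(P))&\{r_j\neq2\}&K_P\oB&\oB^2&K_S^2&t\\\hline
{\rm a)}&(2,0)&\emptyset\,*&4&-32&4,\ldots,8&K_S^2+8\\\hline
{\rm b)}&(1,0)&\emptyset&2&-12&2,3,4&K_S^2+2\\
&&\emptyset&4&-16&4,\ldots,8&K_S^2\\
&&\{4\}&2&-4&4,\ldots,8&K_S^2\\\hline
{\rm c)}&(1,1)&\emptyset&2&-12&2,\ldots,6&K_S^2+2\\
&&\emptyset\,*&4&-16&4,\ldots,8&K_S^2\\\hline
{\rm d)}&(0,1)&\emptyset&2&4&6&0\\
&&\emptyset&4&0&8&0\\
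&&\{4\}&2&12&8&0
\end{array}$$
Cases {\rm a)} and {\rm c)} occur with $K_S^2=8$, case {\rm b)} with each of $K_S^2=4,6,7$,
and case {\rm d)} with each of $K_S^2=6,8$.
\end{theorem}
\pf{} Here $d=0$. By Proposition \ref{ineq}, d) and Corollary \ref{small},
$(b,s)$ is $(1,0)$, $(2,0)$ or $(1,1)$, and $k\leq4$. This gives d).
For b), add the bound $k\leq2$ of Proposition \ref{zar} when $(b,s)=(1,0)$.
If $p_g(P)=1$ and $b+s=2$, then $n=0$ by Proposition \ref{ineq}, c), so $(b,s)=(2,0)$.
This gives c), and also a), where $b+s\geq\chi=2$.

For existence see Sections \ref{ex678} and \ref{exprod}. \Qed

\subsection{The case $\Kod(S/i)=2$}

\begin{theorem}\label{th2}
If $\Kod(P)=2$, every singularity of $\oB$ is negligible, and the invariants are those of a row of this table.
$$\begin{array}{cc|c|c|c|c|c}
&(\chi,q(P))&d=K_P^2&K_P\oB&\oB^2&K_S^2&t\\\hline
{\rm a)}&(2,0)&2,3,4&0&-24&2d&12\\
&&1,2&2&-28&2d+2,\ldots,2d+4&K_S^2-2d+10\\\hline
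{\rm b)}&(1,1)&2,3,4&0&-8&2d&4\\
&&2&2&-12&6,7,8&K_S^2-2\\\hline
{\rm c)}&(1,0)&1,\ldots,4&0&-8&2d&4\\
&&1,2&2&-12&2d+2,\ldots,2d+4&K_S^2-2d+2\\
&&1&4&-16&6,7,8&K_S^2-2
\end{array}$$
Case {\rm a)} occurs with each of $K_S^2=4,6,7,8$, and case {\rm b)} with $K_S^2=4$.
\end{theorem}
\pf{} Here $\chi\geq1$ and $d\geq1$. If $q(P)=1$, then $d\geq2$, by the inequality $K^2\geq2p_g$
for minimal irregular surfaces of general type \cite{De}.

If $s>0$, then $n>0$, and $b>0$ by Proposition \ref{ineq}, d).
This contradicts $2d+3(b+s)+n\leq8$. So all $r_j$ equal $2$, which means that the singularities of $\oB$
are negligible. Also $\nu=0$ and $2d+3b\leq8$.

$\bullet$ If $b=0$, then $k=0$ and $\chi\leq d\leq4$.

$\bullet$ If $b=1$, then $d\leq2$. We have $k\leq2$, by Proposition \ref{zar} if $q(P)=0$,
and by Proposition \ref{ineq}, b) if $q(P)=1$.

$\bullet$ If $b=2$, then $d=1$ and $n=0$. Proposition \ref{ineq}, b) and c) give $k\leq3$ and $p_g(P)=0$.
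Thus $q(P)=0$ and $b_2(P)=9$. Suppose that $k=3$. Then $t=7$ and $B'^2=-2$,
so $B',A_1,\ldots,A_7$ span a negative definite space of dimension $8$.
Its orthogonal complement is a positive definite line. But this complement contains
the class of a fibre of $W\to\mathbb P^1$ (Section \ref{alb}), which has square zero. Hence $k\leq2$.

For existence see Sections \ref{ex4} and \ref{ex678}. \Qed

\section{Examples}\label{examples}

Three remarks serve to identify the quotients.
\begin{description}
\item[(A)] The pullback of $K_{S/i}$ is $K_S-R$, so $K_W^2=\frac12(K_S-R)^2$.
If $K_S-R$ is nef and not numerically trivial, then $W$ is minimal, and its Kodaira dimension is
$2$ if $K_W^2>0$ and $1$ if $K_W^2=0$.
\item[(B)] The numbers $p_g(W)$ and $q(W)$ count invariant forms on $S$.
So if two distinct involutions commute and the quotient by their product has $p_g=0$,
then one of their two quotients has $p_g=1$ and the other has $p_g=0$.
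\item[(C)] For a non-ruled quotient, the hypothesis on $\phi_2$ is $m\geq\chi$.
It holds if $\chi=0$. It holds if $\chi=1$ and $\Kod(W)\geq1$, since then $d+b>0$.
It also holds whenever $K_S^2-k\geq4$. We mention it below only when this last test is needed.
\end{description}

\subsection{Bielliptic surfaces}\label{biell}

Let $f(y),g(y)$ be quadratic polynomials such that $fg$ has four distinct roots.
Let $C$ and $F$ be the smooth curves with function fields
$$\mathbb C\left(\sqrt x,\sqrt{1+x},\sqrt{1-x}\right)\quad\text{and}\quad
\mathbb C\left(y,\sqrt f,\sqrt g\right).$$
Both are elliptic, by Hurwitz's formula. A non-trivial change of signs of the square roots has fixed points
on $C$ if and only if it changes one root or all three, and on $F$ if and only if it changes exactly one.
Let $G\cong\mathbb Z_2^2$ be generated by
$$\gamma_1,\text{ which negates }\sqrt x,\sqrt{1+x},\sqrt f,\qquad
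\gamma_2,\text{ which negates }\sqrt x,\sqrt{1-x},\sqrt g.$$
It acts freely on $C$, and $F/G=\mathbb P^1$. So $Y=(C\times F)/G$ is a bielliptic surface.
Its function field is generated by
$$x,\quad y,\quad v:=\sqrt{1+x}\sqrt f,\quad w:=\sqrt{1-x}\sqrt g,\quad\sqrt x\sqrt{1+x}\sqrt{1-x}.$$
Both $\gamma_j$ negate the nowhere vanishing holomorphic form
$$\omega=\frac{dx\wedge dy}{\sqrt x\sqrt{1+x}\sqrt{1-x}\sqrt f\sqrt g}$$
on $C\times F$, hence $2K_Y\equiv0$.

Let $\Phi$ and $\Psi$ be fibres of $Y\to C/G$ and $Y\to F/G$.
They span $H^2(Y,\mathbb Q)$, and $\Phi\Psi=4$.
The first fibration is smooth. The singular fibres of the second are four double elliptic curves, over $fg=0$.
Write
$$\dv x=2\Phi_0-2\Phi_\infty,\qquad\dv y=\Psi_0-\Psi_\infty.$$
The divisor of $1-x$ is also even, and $v,w$ have polar divisor $\Phi_\infty+\Psi_\infty$.

Negating $\sqrt x$ alone defines an involution $\sigma$ of $Y$, with fixed field $\mathbb C(x,y,v,w)$.
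Looking at the four elements of $\sigma G$, we see that its fixed locus consists of the curve $\Phi_0$
and the isolated points
\begin{equation}\label{iso}
\{x=-1,\ f=0\}\cup\{x=1,\ g=0\}.
\end{equation}

In the next two sections, $\mu:S\to Y$ is the minimal resolution of the normal double cover
$z^2=\theta$, where $\theta\in\mathbb C(x,y,v,w)$ has neither a zero nor a pole along $\Phi_0$.
As $Y$ has no rational curves, $S$ is minimal.
The involution $\sigma$ lifts to involutions $\sigma_\pm$, with $z\mapsto\pm z$, whose fixed curves we call $R_\pm$.
The strict transform of $\Phi_0$ lies in $R_+$ and has no component in $R_-$.
The product $\sigma_+\sigma_-$ is the covering involution.
Once we know that $p_g(S)=q(S)=1$, this involution gives case b) of Theorem \ref{th0}, and (B) applies to $\sigma_\pm$.
Also $q(S/\sigma_\pm)=0$ then, because the quotient of $C/G$ by $\sigma$ is the $x$-line.

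\subsection{$K^2=4$, $\Kod(S/i)=0,2$}\label{ex4}

\step{Construction of $S$}
Take $f=1+y^2$ and $g=1-y^2$, and regard $1,v,w$ as sections of the ample bundle
$\mathcal O_Y(\Phi_\infty+\Psi_\infty)$. On $C\times F$ each is a section on $C$ times a section on $F$.
At any point at most one of the first factors and at most one of the second factors vanishes.
So $(1:v:w)$ is a finite morphism $Y\to\mathbb P^2$.
In particular the divisors of the four sections $2\pm v\pm w$ have pairwise no common component. Since
$$\prod(2\pm v\pm w)=(4-v^2-w^2)^2-4v^2w^2=4(x-y^2)^2,$$
each of these divisors is even.

Let $\varphi$ be a general linear combination of $1,v,w$, and put $\theta=\varphi/(2+v+w)$.
The branch curve is smooth and numerically equivalent to $\Phi+\Psi$.
Hence $K_S\sim\frac12\mu^*(\Phi+\Psi)$ is ample and $K_S^2=4$.
Kodaira vanishing and Riemann--Roch on $Y$ give $p_g(S)=q(S)=1$.

\step{The quotients}
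The class $K_S-R_+\sim\frac12\mu^*(\Psi-\Phi)$ is negative on $\mu^*\Psi$, so $p_g(S/\sigma_+)=0$.
Therefore $p_g(S/\sigma_-)=1$. As $R_-=0$, (A) and (C) show that $\sigma_-$ gives case a) of Theorem \ref{th2}.

Now consider the involution of $Y$ which negates $y$ and fixes the five square roots.
Since $G$ acts freely on $C$, its fixed points come from fixed points on $F$.
None lies over $y=\infty$, where $\sqrt f/y$ changes sign. So the fixed locus is $\Psi_0$.
The lift with $z\mapsto-z$ has no fixed curve and acts trivially on $C/G$.
Its quotient is of general type with $q=1$, hence with $p_g=1$. This is case b) of Theorem \ref{th2}.

\subsection{$K^2=6,7,8$, $\Kod(S/i)=0,1,2$}\label{ex678}

We treat three surfaces together, labelled by the value that $K_S^2$ will take.
$$\begin{array}{c|c|c|c}
K^2&f&g&\varphi\\\hline
6&1+y^2&1+2y^2&4v-2w-2-3x\\
7&(1+y)(1+2y)&(1-y)(1-2y)&v-w-x-3y\\
8&1+y^2&1+2y^2&5v-w-vw-3-3x-\frac74xy^2
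\end{array}$$
For $K^2=6,7$, let $l$ be a linear factor of $f$, write $\dv l=2H-\Psi_\infty$, and put $\Delta=\Phi_\infty+H$.
For $K^2=8$, put $l=1$ and $\Delta=\Phi_\infty+\Psi_\infty$. Thus $\Delta^2=4,4,8$, respectively.
The poles of $\varphi$ are bounded by $2\Phi_\infty+\Psi_\infty$ in the first two cases and by $2\Delta$ in the third.
So
$$\oB:=\dv(\varphi/l)+2\Delta$$
is an effective ample divisor. We take
$$\theta=(1-x)\varphi/l.$$

Let $p\in Y$ be the image of the point where $x=y=0$ and $\sqrt{1\pm x}=\sqrt f=\sqrt g=1$.
The functions $\sqrt x$ and $y$ are local coordinates at $p$. The next lemma is proved in the Appendix.

\begin{lemma}\label{local}
For $K^2=6,7,8$, the divisor $\oB$ has at $p$, respectively, an ordinary quadruple point,
an ordinary $(3,3)$-point tangent to $\Psi_0$, and an ordinary sextuple point.
It contains neither $\Phi_0$ nor $\Psi_0$, it is transverse to $\Phi_0$ away from $p$,
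and it avoids the points {\rm(\ref{iso})}.
\end{lemma}

\step{The divisor $\oB$ is reduced}
Suppose that $\oB=2D+B_0$, with $D$ irreducible and $B_0\geq0$.
Then $p\notin D$, so $B_0\Phi$ and $B_0\Psi$ are at least the multiplicity $4,3,6$ of $\oB$ at $p$.
As $\oB\Phi=4,4,8$ and $\oB\Psi=8$, we get $D\Phi\leq1$ and $D\Psi\leq2$.
The integer $D^2=\frac12(D\Phi)(D\Psi)$ is even by adjunction, so it is zero.
Thus $D$ is the support of a fibre of one of the two fibrations.
But then $D\Psi=4$ or $D\Phi\geq2$, a contradiction. So $\oB$ is the branch curve of $z^2=\theta$.

\step{Calculation of $\chi(\mathcal O_S)$ and $K_S^2$}
The ramification divisor of $\mu$ is numerically equivalent to $K_S$, and its support is the whole preimage
of the ample curve $\oB$. So $K_S$ is big. Hence $S$ is of general type and $\chi(\mathcal O_S)\geq1$.

The three singularities of Lemma \ref{local} have well-known resolutions.
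In each case $\Gamma=\mu^{-1}(p)$ is a smooth irreducible curve, with the following data.
$$\begin{array}{c|c|c|c|c}
K^2&\Gamma^2&\text{discrepancy }-c&\text{geometric genus}&\text{orders of }\sqrt x,\,y\\
&&&\text{of the singularity}&\text{along }\Gamma\\\hline
6&-2&-1&1&1,1\\
7&-1&-1&1&1,2\\
8&-2&-2&3&1,1
\end{array}$$
Now $\chi(\mathcal O_S)$ equals $\frac12\Delta^2$ minus the sum of the geometric genera of the singularities
of the double cover. The point $p$ alone brings this number down to $1$.
Therefore all other singularities of $\oB$ are negligible, and
$$\chi(\mathcal O_S)=1,\qquad K_S\sim\mu^*\Delta-c\Gamma,\qquad K_S^2=2\Delta^2+c^2\Gamma^2=6,7,8.$$

\step{Calculation of $p_g(S)$}
Since $p_g(Y)=0$, the canonical forms of $S$ are the forms
$$\psi\sqrt{1-x}\ \omega/z,$$
where $\psi$ is a function on $C\times F$ such that: its poles are bounded by the pullback of $\Delta$;
it is odd under $\gamma_1$ and even under $\gamma_2$; it has multiplicity at least $c$ at $p$.
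The first condition says that $\psi$ lies in the tensor product of
$\langle1,\sqrt x,\sqrt{1+x},\sqrt{1-x}\rangle$ with $\langle1,\sqrt f/l\rangle$ if $K^2=6,7$,
and with $\langle1,y,\sqrt f,\sqrt g\rangle$ if $K^2=8$. The second condition leaves, respectively,
$$\left\langle\sqrt{1+x},\ \sqrt f/l\right\rangle\quad\text{and}\quad
\left\langle\sqrt{1+x},\ \sqrt f,\ y\sqrt{1+x},\ \sqrt x\sqrt g\right\rangle.$$
In both cases the third leaves only the multiples of $\sqrt{1+x}-l(0)\sqrt f/l$. Hence $p_g(S)=q(S)=1$.
This function is unchanged when $\sqrt x$ is negated, while $\omega$ changes sign. So
$$p_g(S/\sigma_+)=0,\qquad p_g(S/\sigma_-)=1.$$

\step{The quotients}
By Lemma \ref{local}, the only curves over the fixed locus of $\sigma$ are $\Gamma$ and the strict transform
$\mu^*\Phi_0-\Gamma$ of $\Phi_0$. These two meet, and $R_+$ is smooth. Hence
$$R_+=\mu^*\Phi_0-\Gamma,\qquad R_-\leq\Gamma.$$

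For $K^2=6,8$ the curve $\Gamma$ covers the line of tangent directions at $p$, on which $\sigma$ acts
non-trivially, so $R_-=0$. For $K^2=7$ we have $K_SR_-\leq1$ and $(K_S-R_-)^2\geq4$.
In all three cases $S/\sigma_-$ has $p_g=1$ and positive $K^2$, so it is of general type,
and $K_S^2-k\geq4$. This is case a) of Theorem \ref{th2}.

For $K^2=6,7$ we have $K_S-R_+\sim\mu^*H$. By (A), $\sigma_+$ gives case b) of Theorem \ref{th1}.

For $K^2=8$ we have $K_S-R_+\sim\mu^*\Psi_0-\Gamma$. This class is effective, so $S/\sigma_+$ is not ruled.
It is the pullback of the strict transform $\Psi'$ of $\Psi_0$ on the blow-up of $Y$ at $p$.
As $\Psi'^2=-1$, an effective divisor numerically proportional to $\Psi'$ is supported on $\Psi'$.
So the pullback to $S$ of any pluricanonical divisor of $S/\sigma_+$ is supported on the preimage of $\Psi'$
and on curves contracted by $\mu$, and it cannot move.
Thus $S/\sigma_+$ has Kodaira dimension $0$ and $p_g=q=0$, so it is birational to an Enriques surface.
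Since $k=K_SR_+=4$, (C) applies and we get case a) of Theorem \ref{th0}.

\begin{remark}\rm
For $K^2=7$ the bicanonical map is birational. Indeed $2K_S\equiv\mu^*(2\Phi_\infty+\Psi_\infty)-2\Gamma$,
so the functions $x,\ y,\ xy,\ v-1,\ w-1$ give bicanonical sections.
Their ratios generate $\mathbb C(x,y,v,w)$, the fixed field of $\langle\sigma_+,\sigma_-\rangle$.
We have seen that $\phi_2$ is composed with none of the three involutions of this group,
so the claim follows from Galois theory.
\end{remark}

\begin{remark}\rm
Case c) of Theorem \ref{th2} also occurs. For $K^2=6$, take $\theta=\varphi/l$ instead.
The branch curve is the same, and the arguments giving $\chi(\mathcal O_S)=1$, $K_S^2=6$ and $R_-=0$ do not change.
The canonical forms are now $\psi\omega/z$, where $\psi$ is odd under both $\gamma_j$ and vanishes at $p$.
The parity condition leaves $\langle\sqrt x,\ \sqrt{1-x}\sqrt f/l\rangle$, so $\psi$ is a multiple of $\sqrt x$.
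Again $p_g(S)=q(S)=1$, but this time $\sigma_-$ negates the canonical form.
Hence $S/\sigma_-$ is of general type with $p_g=q=0$ and $K_P^2=3$.
\end{remark}

\subsection{$K^2=4,6,8$, $\Kod(S/i)=1$}\label{exprod}

It remains to realize the following cases of Theorem \ref{th1}:
a) and c) with $K^2=8$, b) with $K^2=4$, and d) with $K^2=6,8$.
In this section $C$, $F$ and $G$ have a new meaning.

\step{Construction of $S$}
We define Galois covers of curves by their monodromy, using Riemann's existence theorem.

For $K^2=4,8$, let $C\to\mathbb P^1$ have group $\langle\alpha,\beta,\zeta\rangle\cong\mathbb Z_2^3$
and local monodromies $(\alpha,\alpha\zeta,\zeta,\beta,\beta)$.
Put $\tau=\alpha\beta$ and $G=\langle\zeta,\tau\rangle$.

For $K^2=6$, let $G$ be the dihedral group of order $8$, generated by a rotation $\lambda$ and a reflection $\epsilon$,
and put $\zeta=\lambda^2=[\lambda,\epsilon]$. Let $C$ be the $G$-cover of an elliptic curve, branched at one point,
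obtained by sending the standard generators of the fundamental group of the punctured curve to $\lambda$ and $\epsilon$.

In each case $C$ has genus $3$ and $C/G$ is elliptic. The only non-trivial element of $G$ with fixed points on $C$
is the central involution $\zeta$, which has four. Let $F\to\mathbb P^1$ be the following $G$-cover.
$$\begin{array}{c|c|c|c|c}
K^2&\text{local monodromies}&g(F)&\text{fixed points of }\zeta&g(F/\zeta)\\\hline
4&(\zeta,\tau,\tau\zeta,\tau\zeta,\tau\zeta)&2&2&1\\
6&(\lambda,\lambda^{-1}\epsilon,\epsilon,\epsilon,\epsilon)&4&2&2\\
8&(\tau,\tau,\tau\zeta,\tau\zeta,\tau\zeta,\tau\zeta)&3&0&2
\end{array}$$
The diagonal quotient $(C\times F)/G$ has ample canonical class and $N=4,2,0$ nodes.
Its minimal resolution $S$ is minimal of general type, with $q(S)=g(C/G)+g(F/G)=1$ and
$$K_S^2=\frac{16(g(F)-1)}{|G|}=4,6,8,\qquad e(S)=\tfrac12K_S^2+\tfrac32N=12-K_S^2.$$
So $p_g(S)=1$.

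\step{The quotients}
An involution of $C$ which commutes with $G$ acts on $S$ through the first factor.
Each quotient below is birational to the quotient of a product of two curves by a group that acts freely
outside a finite set and produces only nodes. So it has the Kodaira dimension of that product.

The quotient by $\zeta$ is birational to $(C/\zeta\times F/\zeta)/(G/\zeta)$.
Here $C/\zeta$ is elliptic and the action is free, so $\chi=0$, $q=1$ and $p_g=0$.
For $K^2=6,8$ this is case d).

For $K^2=8$, the quotient by $\tau$ is birational to $(C/\tau\times F/\tau)/\mathbb Z_2$.
The factors have genera $2$ and $1$, and their quotients by $\mathbb Z_2$ have genera $1$ and $0$.
So $p_g=q=1$, and this is case c).

Finally, let $K^2=4$ or $8$, and let $i$ be $\alpha$ or $\alpha\zeta$.
The quotient is birational to $(C/i\times F)/G$, with $C/i$ elliptic. It has Kodaira dimension $1$ and $q=0$.
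By (B), one choice of $i$ gives $p_g=0$ and the other gives $p_g=1$.
For $K^2=4$ the first choice is case b). For $K^2=8$ take the second choice.
The four fixed points of $i$ on $C$ form one $G$-orbit, so $R$ is one fibre of $S\to C/G$, of genus $3$.
Thus $k=4$, (C) applies, and this is case a).

\medskip
This completes the proofs of Theorems \ref{th0}, \ref{th1} and \ref{th2}.

\appendix
\section{Appendix: The branch curves}

\pf{ of Lemma \ref{local}}
We expand at $p$, using $\sqrt{1+X}=1+\frac12X-\frac18X^2+\frac1{16}X^3+\cdots$.
Dots stand for terms of higher degree. Recall that $x$ is the square of a local coordinate.

For $K^2=6,8$ put $\eta=y^2$. As series in $x$ and $\eta$,
\begin{align*}
v&=1+\tfrac12(x+\eta)-\tfrac18(x-\eta)^2+\tfrac1{16}(x+\eta)(x-\eta)^2+\cdots,\\
w&=1+\tfrac12(2\eta-x)-\tfrac18(x+2\eta)^2+\tfrac1{16}(2\eta-x)(x+2\eta)^2+\cdots,\\
vw&=1+\tfrac32\eta-\tfrac12x^2-\tfrac18\eta^2-\tfrac34x^2\eta+\tfrac3{16}\eta^3+\cdots.
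\end{align*}
Substitution gives
\begin{align*}
\varphi&=-\tfrac14(x^2-8x\eta-2\eta^2)+\cdots&&(K^2=6),\\
\varphi&=\tfrac3{16}(x-\eta)(2x+\eta)(x+2\eta)+\cdots&&(K^2=8).
\end{align*}
In the coordinates $\sqrt x,y$ these leading forms are products of four and of six distinct lines,
none of which is a coordinate axis.

For $K^2=7$ we have $w(x,y)=v(-x,-y)$, so $v-w$ is twice the odd part of
$$v=\left(1+\tfrac12x-\tfrac18x^2+\tfrac1{16}x^3+\cdots\right)
\left(1+\tfrac32y-\tfrac18y^2+\tfrac3{16}y^3+\cdots\right).$$
Hence, as a series in $x$ and $y$,
$$\varphi=\tfrac18(x-3y)(x-y)(x+y)+\cdots.$$
In the coordinates $\sqrt x,y$, the three branches $y=x/3+\cdots$ and $y=\pm x+\cdots$
form an ordinary $(3,3)$-point tangent to $y=0$.

This proves the statement about $p$, and shows that $\Phi_0,\Psi_0\not\subset\oB$.
For $K^2=6,7,8$ we have $\oB\Phi_0=4,4,8$, and $p$ contributes $4,3,6$.
So transversality is automatic in the first two cases.
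In the third, $\varphi$ vanishes at the two distinct points $(x,y,v,w)=(0,\pm\sqrt{24},-5,7)$,
which account for the remaining intersections.

Finally, $\varphi$ is non-zero at the points (\ref{iso}), as its values there show:
$$\begin{array}{c|l|l}
K^2&x=-1,\ f=v=0&x=1,\ g=w=0\\\hline
6&1-2w,\quad w^2=-2&4v-5,\quad v^2=1\\[2pt]
7&1-3y-w,\quad y\in\mathbb Q,\ w^2\in\{6,12\}&v-1-3y,\quad y\in\mathbb Q,\ v^2\in\{6,12\}\\[2pt]
8&-\frac74-w,\quad w^2=-2&5v-\frac{41}8,\quad v^2=1
\end{array}$$
\Qed

\end{document}
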